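# Étale algebras over an arbitrary Tambara functor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wisdom classified the finite étale algebras over the constant Tambara functor of an algebraically closed field. We classify all étale algebras, finite or not, over every Tambara functor for every finite group. They are equivalent to diagrams of ordinary étale algebras on the orbit category that satisfy an explicit fixed-point condition. We deduce exactly when étale algebras are determined by their underlying $G$-rings, and exactly when finite étale algebras are the same as finite $G$-sets. We make the answer explicit for fixed-point functors, Tambara fields, representation rings and the Burnside functor.

## 1. Introduction

Let $G$ be a finite group and $k$ a $G$-Tambara functor. Following Hill [Hi] and Wisdom [Wi], a $k$-algebra $R$ is *étale* if it is finitely presented, flat as a $k$-module, and its genuine Kähler differentials vanish. It is *finite* if it is a finitely generated $k$-module. Write $\mathrm{Et}(k)\supset\mathrm{FEt}(k)$ for the categories of étale and finite étale $k$-algebras.

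We abbreviate $k(G/H)$ to $k(H)$. For a finite $G$-set $X$ put $k_X=k(X\times-)$, so that $k_{G/H}=\mathrm{CoInd}_H^G\mathrm{Res}_H^Gk$. The Burnside functor is $\mathcal A$. The fixed-point functor of a $G$-ring $A$ is $\mathrm{FP}(A)$, written $\underline A$ when the action is trivial.

### Previous results

Lindenstrauss, Richter and Zou [LRZ] constructed families of formally étale extensions, meaning flat extensions with vanishing differentials. Wisdom [Wi] then proved the following.

* If $F$ is an algebraically closed field, the finite étale $\underline F$-algebras are exactly the $\underline F_X$.
* Finite étale group schemes over $\underline A$ are equivalent to those over $A$ with a $G$-action, provided that either $A$ is an algebraically closed field, or $|G|\in A^\times$ and $\underline A$ satisfies a Hilbert basis theorem.
* For a $G$-Galois field extension $L/F$, the map $\underline F\to\mathrm{FP}(L)$ is formally étale. It is étale if $\underline F$ satisfies a Hilbert basis theorem.

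More recently, Richter [Ri] showed that flat separable extensions are formally étale and that $\mathcal A$ has no nontrivial connected Galois extensions. In topology, Naumann, Pol and Ramzi [NPR] showed that the normed separable algebras in compact $G$-spectra all come from finite $G$-sets if $G$ is solvable, and that this fails otherwise. I know of no earlier classification of étale Tambara algebras over a general base.

### New results

The *geometric fixed points* of a Mackey functor $M$ are
$$\Phi^HM=M(H)\Big/\sum_{K<H}\mathrm{tr}_K^HM(K).$$
The norms of $k$ make $G/H\mapsto\Phi^Hk$ a covariant functor $\Phi k$ from the orbit category $\mathcal O_G$ to commutative rings (Lemma 2.1).

A *$\Phi k$-algebra* is a functor $B\colon G/H\mapsto B_H$ from $\mathcal O_G$ to commutative rings, together with a map $\Phi k\to B$. It is *étale*, or *finite*, if every ring map $\Phi^Hk\to B_H$ is. We write $N=N_K^H\colon B_K\to B_H$ for its structure maps.

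A *point* of a ring is a homomorphism to an algebraically closed field $\Omega$. For a point $x\colon\Phi^Hk\to\Omega$, let $B[x]$ be the set of its extensions $B_H\to\Omega$.

**Definition.** Let $K\lhd H\le G$ with $[H:K]$ prime. A point $x$ of $\Phi^Hk$ is *$K$-special* if, as a point of $k(H)$, it kills the kernel of
$$k(H)\xrightarrow{\ \mathrm{res}\ }k(K)\longrightarrow\Phi^Kk .$$
A $\Phi k$-algebra $B$ is *admissible* if for all such $K\lhd H$ and all $K$-special $x$ the map
$$B[x]\longrightarrow B[xN]^{H/K},\qquad y\longmapsto yN,$$
is bijective.

The map lands in the fixed points because $N\colon B_K\to B_H$ is $H/K$-invariant. We will see that $K$-special points have characteristic $[H:K]$. So admissibility is automatic when $|G|$ is invertible in $k$.

**Theorem A.** *Let $G$ be any finite group and $k$ any $G$-Tambara functor.*

1. *The functor $\Phi$ is an equivalence from $\mathrm{Et}(k)$ to the category of admissible étale $\Phi k$-algebras. An algebra $R$ is finite if and only if $\Phi R$ is.*
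2. *For a $k$-algebra $R$ the following are equivalent:*
   * *(a) $R$ is étale;*
   * *(b) $R$ is flat and $\Phi R$ is étale over $\Phi k$;*
   * *(c) $R$ is flat, finitely presented and separable.*
3. *If $R$ is étale and $S$ is any $k$-algebra, then $\mathrm{Hom}_k(R,S)\to\mathrm{Hom}_{\Phi k}(\Phi R,\Phi S)$ is bijective.*

Here *separable* means that $R\boxtimes_kR\to R$ has a bimodule section. Thus part 2 contains the converse of Richter's implication for finitely presented algebras. No Noetherian or Hilbert basis hypothesis is needed.

For a $G$-ring $A$, let $\mathrm{Et}_G(A)\supset\mathrm{FEt}_G(A)$ be the categories of étale and finite étale $A$-algebras with a compatible $G$-action.

**Theorem B.** *The functor $\mathrm{ev}\colon R\mapsto R(e)$ from $\mathrm{Et}(k)$ to $\mathrm{Et}_G(k(e))$ has a fully faithful left adjoint, which preserves finiteness. Moreover:*

1. *$\mathrm{ev}$ is an equivalence if and only if, for every $H\le G$, the kernel of $\mathrm{res}^H_e$ consists of nilpotent elements.*
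2. *$\mathrm{ev}\colon\mathrm{FEt}(k)\to\mathrm{FEt}_G(k(e))$ is an equivalence if and only if, for every $H\le G$, the kernel of $\mathrm{res}^H_e$ contains no nonzero idempotent.*

The first corollary determines exactly where Wisdom's classification holds.

**Corollary C.** *The functor $X\mapsto k_X$ is an anti-equivalence from finite $G$-sets to $\mathrm{FEt}(k)$ if and only if every $\operatorname{Spec}k(H)$ is nonempty and connected, and every finite étale cover of $\operatorname{Spec}k(e)$ is split.*

*For every $G$ this holds for $\underline F$ with $F$ separably closed, for $\underline{\mathbb Z}$, and for the complex representation ring functor.*

**Corollary D.**

1. *For every commutative $G$-ring $A$, the functor $\mathrm{FP}$ gives equivalences $\mathrm{Et}_G(A)\simeq\mathrm{Et}(\mathrm{FP}(A))$ and $\mathrm{FEt}_G(A)\simeq\mathrm{FEt}(\mathrm{FP}(A))$.*
2. *Let $k$ be field-like in the sense of Nakaoka. Choose a maximal ideal $\mathfrak m\subset k(e)$, with stabilizer $H$ and residue field $F$, and a separable closure $F^s$. Then every étale $k$-algebra is finite, and $\mathrm{Et}(k)$ is anti-equivalent to the category of finite continuous $\Pi$-sets, where*
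$$\Pi=\{(h,\sigma)\in H\times\mathrm{Aut}(F^s):\sigma|_F\text{ is the action of }h\}.$$
*For $k=\underline F$, with $F$ any field, $\Pi=G\times\mathrm{Gal}(F^s/F)$.*

**Corollary E.** *$\mathrm{FEt}(\mathcal A)$ is anti-equivalent to the category of presheaves of finite sets on the full subcategory of $\mathcal O_G$ consisting of the orbits $G/P$ with $P$ perfect. Every finite étale $\mathcal A$-algebra has the form $\mathcal A_X$ if and only if $G$ is solvable.*

Finite étale group schemes are the group objects of $\mathrm{FEt}(k)^{\mathrm{op}}$, so these results classify them too. In particular, Corollary D(1) proves Wisdom's descent theorem for group schemes over every ring $A$. It also shows that $\underline F\to\mathrm{FP}(L)$ is always étale for $L/F$ Galois.

**Method.** Flatness forces admissibility because, at a special point, the norm is a Frobenius (§3). Conversely, we build an algebra from an admissible diagram by induction on $G$, using norms from proper subgroups and then one modification at level $G/G$ (§5). Induction over geometric fixed points is standard in equivariant topology; compare [NPR]. For the related ghost constructions for Tambara functors, see [CCM].

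## 2. Preliminaries

We use the following standard facts about Mackey and Tambara functors [Ta, Bo, St].

* The coproduct of $k$-algebras is $\boxtimes_k$. Filtered colimits are computed levelwise. An algebra $R$ is finitely presented if and only if $\mathrm{Hom}_k(R,-)$ preserves filtered colimits.
* The module $k_X$ represents $M\mapsto M(X)$ and is self-dual, and $k_X\boxtimes_kM=M(X\times-)$. In particular $k_X$ is projective and flat.
* The free Tambara functor $\mathcal A[X]$ represents evaluation at $X$. The group $\mathcal A[X](Y)$ is free abelian on the isomorphism classes of bispans $X\leftarrow U\to V\to Y$ with $V$ an orbit.
* On Mackey functors, $\Phi^H$ preserves colimits and is strong symmetric monoidal. Hence $\Phi^H(M\boxtimes_kM')=\Phi^HM\otimes_{\Phi^Hk}\Phi^HM'$. Also $\Phi^H(k_X)=\mathrm{Map}(X^H,\Phi^Hk)$.

We also use the basic theory of étale ring maps. In particular, finite colimits of étale algebras are étale, maps between étale algebras are étale, and an étale map that is bijective on points is an isomorphism. The one deeper input is Theorem 5.2 below.

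Define ideals of $k(H)$ by
$$\mathfrak t_H=\sum_{K<H}\mathrm{tr}_K^Hk(K),\qquad\mathfrak j_H=\bigcap_{K<H}\ker\mathrm{res}^H_K ,$$
so $\mathfrak t_e=0$ and $\mathfrak j_e=k(e)$. Frobenius reciprocity gives $\mathfrak j_H\mathfrak t_H=0$.

**Lemma 2.1.** *Norms induce ring maps between geometric fixed points. The resulting functor $\Phi$, from Tambara functors to $\mathcal O_G$-diagrams of rings, preserves colimits. If $R$ is finitely presented over $k$, then $\Phi^HR$ is finitely presented over $\Phi^Hk$.*

*Proof.* Let $f\colon U\to O$ be a map of orbits and $p\colon V\to U$ a map of finite $G$-sets. The distributive law writes $N_f\mathrm{tr}_p(a)$ as a transfer along the dependent product $\Pi_fV\to O$. Modulo proper transfers, only the orbits of $\Pi_fV$ that map isomorphically to $O$ contribute. These correspond to the sections $s$ of $p$, and
$$N_f\mathrm{tr}_p(a)\equiv\sum_sN_f(s^*a).$$
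Taking $V=U\sqcup U$ shows that $N_f$ is additive modulo proper transfers. Taking $p$ to be a non-invertible map of orbits shows that it kills proper transfers. So $N_f$ induces a ring map.

The functor $\Phi$ preserves the initial object, pushouts and filtered colimits, and hence all colimits.

The basis of $\mathcal A[X]$ shows that $\Phi\mathcal A[X](O)$ is the polynomial ring on the isomorphism classes of spans $X\leftarrow U\to O$ with $U$ an orbit. There are finitely many of these, so $\Phi^H$ preserves finite presentations. ∎

Norms act on these spans by composition with the second leg. So for any diagram of rings $D$,
$$\mathrm{Hom}(\Phi\mathcal A[X],D)=\left\{\begin{array}{c}\text{families }d_u\in D(U)\text{, indexed by orbits }u\colon U\to X\text{ over }X,\\ \text{compatible with isomorphisms over }X\end{array}\right\}.\tag{1}$$
Here $d_u$ is the image of the restriction along $u$ of the universal element.

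**Lemma 2.2.** *Let $M$ be a $k$-module.*

1. *$M$ is zero, or finitely generated, if and only if every $\Phi^Hk$-module $\Phi^HM$ is.*
2. *(Lazard's theorem.) $M$ is flat if and only if it is a filtered colimit of modules $k_X$. Hence $\Phi^H$ and restriction to subgroups preserve flatness.*
3. *If $M$ is flat and $f\colon M'\to M$ is bijective on every $\Phi^H$, then $f$ is an isomorphism.*

*Proof.* (1) If $H$ is minimal with $M(H)\ne0$, then $\Phi^HM=M(H)\neq0$. If all $\Phi^HM$ are finitely generated, lifting generators gives a map $k_X\to M$ whose cokernel has all $\Phi^H$ zero. This map is therefore onto. The converses are clear.

(2) Filtered colimits of flat modules are flat. Conversely, let $M$ be flat. It is the colimit over the category of all maps $k_X\to M$. To show that this category is filtered, take $u\colon k_X\to k_Y$ and $m\colon k_Y\to M$ with $mu=0$. We must factor $m$ through some $v\colon k_Y\to k_Z$ with $vu=0$.

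By duality, $m$ is an element of $(k_Y\boxtimes_kM)(G)$ killed by $u^\vee\boxtimes M$. By flatness it comes from $(\ker u^\vee\boxtimes_kM)(G)$. So it comes from $(k_Z\boxtimes_kM)(G)$ along some $w\colon k_Z\to\ker u^\vee\subset k_Y$. Take $v=w^\vee$.

(3) By (1), $f$ is onto. By (2) and projectivity of the $k_X$, the sequence $0\to\ker f\to M'\to M\to0$ is a filtered colimit of split exact sequences. It therefore stays exact under every $\Phi^H$, and (1) gives $\ker f=0$. ∎

## 3. Flat algebras are admissible

**Lemma 3.1.** *Every restriction $k(H)\to k(K)$ is an integral ring map.*

*Proof.* We may assume $H=G$. Let $X$ be a finite $G$-set and $a\in k(X)$. Let $\binom Xj$ be the $G$-set of $j$-element subsets of $X$, and let $\sigma_j(a)\in k(G)$ be the image of $a$ under the bispan
$$X\longleftarrow\Big\{(\xi,S):\xi\in S\in\tbinom Xj\Big\}\longrightarrow\tbinom Xj\longrightarrow G/G .$$
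The polynomial $\chi_a(t)=\sum_j(-1)^j\sigma_j(a)t^{|X|-j}$ is monic, and its formation commutes with restriction to subgroups. It equals $t-a$ when $X$ is a point. The decomposition $\binom{X_1\sqcup X_2}{j}=\coprod_i\binom{X_1}{i}\times\binom{X_2}{j-i}$ gives $\chi_{(a_1,a_2)}=\chi_{a_1}\chi_{a_2}$.

Now take $X=G/K$. As a $K$-set it has the fixed point $eK$, so $t-a$ divides $\mathrm{res}^G_K\chi_a$. ∎

Recall that a point extends along an integral ring map as soon as it kills the kernel. The next lemma is in the spirit of Dress's description of the primes of the Burnside ring [Dr].

**Lemma 3.2.** *In (1) and (2), let $K\lhd H$ have prime index $p$.*

1. *A point $x\colon\Phi^Hk\to\Omega$ is $K$-special if and only if $x=z\circ\mathrm{res}^H_K$ for some $z\colon\Phi^Kk\to\Omega$. In that case $\operatorname{char}\Omega=p$, the point $z$ is fixed by $H/K$, and $xN=z^p$.*
2. *If $\operatorname{char}\Omega=p$ and $z\colon\Phi^Kk\to\Omega$ is fixed by $H/K$, then $z\circ\mathrm{res}^H_K$ is a point of $\Phi^Hk$.*
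3. *For any $H\le G$, a point of $\Phi^Hk$ that kills $\mathfrak j_H$ is $K$-special for some $K\lhd H$ of prime index.*

*Proof.* We begin with an observation. Suppose that $L<H$, that $z$ is a point of $\Phi^Lk$, and that $z\circ\mathrm{res}^H_L$ kills $\mathfrak t_H$. The double coset formula gives
$$0=z(\mathrm{res}^H_L\mathrm{tr}^H_La)=\sum_{g\in N_H(L)/L}z(ga)\qquad\text{for all }a\in k(L).$$
Distinct ring maps to $\Omega$ are linearly independent. Therefore:

$(*)$ *the order of the stabilizer of $z$ in $N_H(L)/L$ is zero in $\Omega$.*

(1) The equivalence follows from Lemma 3.1. By $(*)$, the point $z$ is fixed and $p=0$ in $\Omega$. Hence $x(Na)=\prod_{g\in H/K}z(ga)=z(a)^p$.

(2) If $L<H$ and $L\ne K$, then $\mathrm{res}^H_K\mathrm{tr}^H_La$ is a sum of transfers from proper subgroups of $K$, so $z$ kills it. Also $z(\mathrm{res}^H_K\mathrm{tr}^H_Ka)=p\,z(a)=0$.

(3) We first claim that every point $x$ of $k(H)$ equals $z\circ\mathrm{res}^H_L$ for a point $z$ of some $\Phi^Lk$, and that we can take $L<H$ if $x$ kills $\mathfrak j_H$.

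If $x(\mathfrak j_H)\ne0$, then $x(\mathfrak t_H)=0$, and we take $L=H$. Otherwise $x$ extends along the integral map $k(H)\to\prod_{L<H}k(L)$. It then factors through one $k(L)$, and the claim follows by induction on $|H|$.

Now let $x$ be a point of $\Phi^Hk$ killing $\mathfrak j_H$. Among the pairs $(L,z)$ as in the claim with $L<H$, choose one with $L$ maximal. By $(*)$ and Cauchy's theorem, $\Omega$ has prime characteristic $p$, and there is a subgroup $L\lhd L'\le H$ with $[L':L]=p$ that fixes $z$. By (2), $z\circ\mathrm{res}^{L'}_L$ is a point of $\Phi^{L'}k$. Maximality forces $L'=H$, so $x$ is $L$-special. ∎

**Proposition 3.3.** *If $R$ is a flat $k$-algebra, then $B=\Phi R$ is admissible.*

*Proof.* Let $K\lhd H$ have prime index $p$. After restricting to $H$ we may assume $H=G$. Let $x=z\circ\mathrm{res}^G_K$ be $K$-special, and put $\mathfrak a=\ker(k(G)\to\Phi^Kk)$.

We show that every $y\in B[x]$ is $K$-special for $R$. Let $a\in R(G)$ map to zero in $\Phi^KR$. By Lemma 2.2(2), there is a module map $k_X\to R$ and a preimage $a'\in k_X(G)=k(X)$ of $a$ that maps to zero in $\Phi^K(k_X)=\mathrm{Map}(X^K,\Phi^Kk)$. In particular, the component of $a'$ at each $\xi\in X^G$ lies in $\mathfrak a$.

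These components give the class of $a'$ in $\Phi^G(k_X)=\mathrm{Map}(X^G,\Phi^Gk)$. So that class lies in $\mathfrak a\,\Phi^G(k_X)$, and the class of $a$ lies in $\mathfrak a\,\Phi^GR$. Since $x(\mathfrak a)=0$, we get $y(a)=0$.

By Lemma 3.2(1) for $R$, we now have $y=(yN)^{1/p}\circ\mathrm{res}^G_K$. So $y\mapsto yN$ is injective on $B[x]$.

For surjectivity, let $v\in B[xN]^{G/K}$. Then $w=v^{1/p}$ is a $G/K$-fixed point of $\Phi^KR$, and it extends $(xN)^{1/p}=z$. By Lemma 3.2(2), $y=w\circ\mathrm{res}^G_K$ belongs to $B[x]$. By Lemma 3.2(1), $yN=w^p=v$. ∎

## 4. Differentials and separability

Let $R$ be a $k$-algebra, and put $S=R\boxtimes_kR$ and $I=\ker(S\to R)$. Hill's module of differentials is $I/I^{>1}$, where $I^{>1}$ is generated by products and proper norms of elements of $I$:
$$I^{>1}(H)=\sum_{L\le H}\mathrm{tr}_L^H\Big(I(L)^2+\sum_{K<L}S(L)\cdot N_K^LI(K)\Big).$$
The map $S\to R$ splits as a map of $k$-modules. So $I_H:=\Phi^HI$ is the kernel of the multiplication $\Phi^HR\otimes_{\Phi^Hk}\Phi^HR\to\Phi^HR$.

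Part (1) below is a version of an argument of Hill, Lawson and Wilson recorded in [Wi, §2].

**Lemma 4.1.**

1. *If $R$ is étale, then $\Phi R$ is étale over $\Phi k$.*
2. *If $\Phi R$ is étale over $\Phi k$, then $R$ is separable.*
3. *If $R$ is separable, then $I=I^{>1}$.*

*Proof.* (1) Each $\Phi^HR$ is finitely presented and flat over $\Phi^Hk$, by Lemmas 2.1 and 2.2. Since $I=I^{>1}$, the ideal $I_H$ is generated by $I_H^2$ and the sets $N_K^H(I_K)$ for $K<H$. Assume inductively that $I_K=I_K^2$ for $K<H$. The ring map $N_K^H\colon\Phi^KS\to\Phi^HS$ carries $I_K$ into $I_H$, so it carries $I_K=I_K^2$ into $I_H^2$. Hence $I_H=I_H^2$, and $\Phi^HR$ is unramified.

(2) Each $I_H$ is generated by an idempotent. Lift it to $a_H\in I(H)$ and set
$$v=\prod_{H\le G}N_H^G(1-a_H)\in S(G).$$
Then $v$ maps to $1$ in $R(G)$. By the double coset formula, $1-a_H$ divides $\mathrm{res}^G_Hv$. So $v$ annihilates $\Phi^HI$, which means that $vI(H)\subset\sum_{K<H}\mathrm{tr}_K^HI(K)$. Induction and Frobenius reciprocity give $v^{|H|}I(H)=0$.

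Thus $\varepsilon=v^{|G|}$ annihilates $I$ and maps to $1$ in $R(G)$. Multiplication by $\varepsilon$ is an $S$-linear section $R=S/I\to S$.

(3) Let $\varepsilon$ be the image of $1$ under an $S$-linear section. Then $\varepsilon I=0$ and $1-\varepsilon\in I(G)$. Hence $I(H)=(1-\varepsilon)I(H)\subset I(H)^2$. ∎

## 5. Realizing admissible diagrams

Call a $k$-algebra $R$ *rigid* if it is flat, $\Phi R$ is étale over $\Phi k$, and
$$\mathrm{Hom}_k(R,S)\longrightarrow\mathrm{Hom}_{\Phi k}(\Phi R,\Phi S)\quad\text{is bijective for every $k$-algebra }S.\tag{P}$$
We give three ways to construct rigid algebras, and then show that they realize every admissible étale diagram.

### Colimits and composites

**Lemma 5.1.** *Finite colimits of rigid $k$-algebras are rigid. If $R'$ is rigid over $k$ and $R$ is rigid over $R'$, then $R$ is rigid over $k$.*

*Proof.* Since $\Phi$ preserves colimits, both (P) and étaleness of $\Phi R$ pass to finite colimits. The initial algebra $k$ is flat. A pushout of rigid algebras can be written as
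$$R_1\boxtimes_{R_0}R_2=(R_1\boxtimes_kR_2)\boxtimes_{R_0\boxtimes_kR_0}R_0 .$$
As $R_0$ is separable by Lemma 4.1(2), this is a direct summand of the flat module $R_1\boxtimes_kR_2$.

For composites, flatness and étaleness of $\Phi R$ are clear. Property (P) is checked fibre by fibre over $\mathrm{Hom}_k(R',S)=\mathrm{Hom}_{\Phi k}(\Phi R',\Phi S)$. ∎

### Norms from subgroups

Fix $H\le G$. Let $n$ be the left adjoint of the restriction functor $\mathrm{Res}$ from $G$-Tambara functors to $H$-Tambara functors.

**Theorem 5.2** (Ullman [U1, §5], [U2]; Hoyer [Ho, §2.3]; see also [Ch]). *There is a strong symmetric monoidal functor $\mathbf N$ from $H$-Mackey functors to $G$-Mackey functors that preserves filtered colimits and sends $\mathcal A_X$ to $\mathcal A_{\mathrm{Map}_H(G,X)}$. For an $H$-Tambara functor $T$, the underlying Green functor of $nT$ is naturally isomorphic to $\mathbf NT$.*

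Restriction from $k$-algebras to $\mathrm{Res}\,k$-algebras has the left adjoint
$$n_kT=k\boxtimes_{n\mathrm{Res}\,k}nT .$$

There are parallel functors on diagrams. Identify $\mathcal O_H$ with the category of $G$-orbits over $G/H$. Restriction of diagrams along $\mathcal O_H\to\mathcal O_G$ satisfies $\mathrm{Res}\,\Phi=\Phi\,\mathrm{Res}$, and has a left adjoint $\nu$ given by left Kan extension. The value $(\nu D)(O)$ is a colimit over the category of orbits over $O\times G/H$. Each component of that category has a terminal object, namely an orbit $U\subset O\times G/H$. So $(\nu D)(O)=\bigotimes_UD(U)$.

The relative left adjoint $\nu_kD=\Phi k\otimes_{\nu\mathrm{Res}\,\Phi k}\nu D$ is therefore given by
$$(\nu_kD)(O)=\bigotimes_{U\subset O\times G/H}\big(D(U)\otimes_{\Phi k(U)}\Phi k(O)\big),\tag{2}$$
where the outer tensor product is over $\Phi k(O)$.

**Lemma 5.3.** *The canonical map $\nu_k\Phi T\to\Phi n_kT$ is an isomorphism. If $T$ is rigid over $\mathrm{Res}\,k$, then $n_kT$ is rigid over $k$.*

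*Proof.* First consider the map $\nu\Phi T\to\Phi nT$ adjoint to $\Phi T\to\Phi\,\mathrm{Res}\,nT$. Both sides preserve colimits in $T$, so it suffices to treat a free $H$-Tambara functor $T=\mathcal A[X]$. Then $nT=\mathcal A[G\times_HX]$, and the unit matches the universal elements. The $H$-orbits over $X$ are equivalent to the $G$-orbits over $G\times_HX$. So (1) shows that the map is bijective on $\mathrm{Hom}(-,D)$ for every $D$, and it is an isomorphism. The relative statement follows because $\Phi$ preserves pushouts.

Now let $T$ be rigid over $\ell=\mathrm{Res}\,k$. By (2), $\Phi n_kT$ is étale over $\Phi k$. Property (P) follows from
$$\mathrm{Hom}_k(n_kT,S)=\mathrm{Hom}_\ell(T,\mathrm{Res}\,S)=\mathrm{Hom}_{\Phi\ell}(\Phi T,\mathrm{Res}\,\Phi S)=\mathrm{Hom}_{\Phi k}(\nu_k\Phi T,\Phi S).$$

Finally, the $\ell$-module $T$ is a filtered colimit of modules $\ell\boxtimes\mathcal A_X$. By Theorem 5.2, the $n\ell$-module $nT$ is a filtered colimit of modules $n\ell\boxtimes\mathcal A_{\mathrm{Map}_H(G,X)}$. So $nT$ is flat over $n\ell$, and its base change $n_kT$ is flat over $k$. ∎

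### Changing the top level

We need a special case of Milnor patching for étale algebras, which we prove directly.

**Lemma 5.4.** *Let $\mathfrak j,\mathfrak t$ be ideals of a ring $A$. Let $C$ be an étale $A/\mathfrak t$-algebra such that $A/(\mathfrak j+\mathfrak t)\to C/\mathfrak jC$ is bijective. Then there is an étale $A$-algebra $E$ with $E/\mathfrak tE\cong C$ and $E/\mathfrak jE\cong A/\mathfrak j$ as $A$-algebras.*

*Proof.* Put $\bar A=A/\mathfrak t$ and $A_0=A/(\mathfrak j+\mathfrak t)$. Write $C=\bar A[u_1,\dots,u_m]/Q$ with $Q$ finitely generated. After translating the variables by constants, each $u_i$ maps into $\mathfrak jC$. The image of $Q$ in $A_0[u]$ is then the ideal $(u)=(u_1,\dots,u_m)$.

Since $C$ is étale, $d\colon Q/Q^2\to\bigoplus_iC\,du_i$ is bijective. Choose $h_i\in Q$ with $dh_i=du_i$. The image of $h_i-u_i$ in $A_0[u]$ lies in $(u)^2$, which is the image of $Q^2$. After changing $h_i$ by an element of $Q^2$, we can therefore lift it to some $\tilde h_i\in u_i+\mathfrak jA[u]$.

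Let $P=\bar A[u]/(h_1,\dots,h_m)$. The ideal $QP$ is finitely generated and equal to its square, so it is generated by an idempotent $\varepsilon$. Thus $C=P[(1-\varepsilon)^{-1}]$. Since $P/\mathfrak jP=A_0=C/\mathfrak jC$, we have $\varepsilon\in\mathfrak jP$. Lift $1-\varepsilon$ to $s\in1+\mathfrak jA[u]$.

The Jacobian $\Delta=\det(\partial\tilde h_i/\partial u_j)$ lies in $1+\mathfrak jA[u]$ and maps to $1$ in $C$. So
$$E=\big(A[u]/(\tilde h_1,\dots,\tilde h_m)\big)[(s\Delta)^{-1}]$$
is étale over $A$ and has the required quotients. ∎

**Lemma 5.5.** *Let $C$ be an étale $\Phi^Gk$-algebra. Suppose that every point of $\Phi^Gk$ killing $\mathfrak j_G$ extends uniquely to $C$. Then there is a rigid $k$-algebra $R$ with $\Phi^GR\cong C$ and $R(H)=k(H)$ for all $H<G$.*

*Proof.* Put $A=k(G)$, $\mathfrak j=\mathfrak j_G$ and $\mathfrak t=\mathfrak t_G$. The étale map $A/(\mathfrak j+\mathfrak t)\to C/\mathfrak jC$ is bijective on points, so it is an isomorphism. Take $E$ from Lemma 5.4 and define a Green functor by
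$$R(X)=k(X)\otimes_AE .$$
It is flat over $k$, since $R\boxtimes_kM=M\otimes_AE$ levelwise. For $H<G$ the ideal $\mathfrak j$ annihilates $k(H)$, so $R(H)=k(H)$. Also $\Phi^GR=E/\mathfrak tE=C$.

*Norms.* For a map of orbits $U\to O$ with $U\not\cong G/G$, define the norm as the composite $R(U)=k(U)\to k(O)\to R(O)$. The norm along the identity of $G/G$ is the identity. Extend multiplicatively to all maps of finite $G$-sets. Then $k\to R$ commutes with all operations.

Functoriality of norms and their compatibility with pullbacks are identities between multiplicative maps. They can therefore be checked on one orbit $U$ of the source at a time. They are trivial if $U=G/G$, and are inherited from $k$ otherwise.

It remains to check the distributive law for $N_f\mathrm{tr}_p$, where $V\xrightarrow{p}X\xrightarrow{f}Y$. We may take $Y$ to be an orbit. If $X=X_1\sqcup X_2$, then $\Pi_fV=\Pi_{f_1}V_1\times_Y\Pi_{f_2}V_2$. By Frobenius reciprocity and the pullback formulas, each side of the law is then the product of the corresponding sides for $X_1$ and $X_2$. So we may take $X$ to be an orbit too. If $X=G/G$, then $f$ is an isomorphism and the law is trivial. Otherwise $V$ has no fixed points, so $R(V)=k(V)$ and the law is inherited from $k$. Thus $R$ is a Tambara functor under $k$.

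*Property (P).* Let $S$ be a $k$-algebra. Maps of Green functors $R\to S$ under $k$ correspond to $A$-algebra maps $E\to S(G)$. They automatically commute with the norms just defined. Hence $\mathrm{Hom}_k(R,S)=\mathrm{Hom}_A(E,S(G))$.

Let $\mathfrak j',\mathfrak t'\subset S(G)$ be the ideals $\mathfrak j_G,\mathfrak t_G$ for $S$. Then $(\mathfrak j'\cap\mathfrak t')^2=0$, and
$$S(G)/(\mathfrak j'\cap\mathfrak t')=S(G)/\mathfrak j'\times_{S(G)/(\mathfrak j'+\mathfrak t')}\Phi^GS .$$
Since $E$ is étale, its $A$-algebra maps to this quotient lift uniquely to $S(G)$. The rings $S(G)/\mathfrak j'$ and $S(G)/(\mathfrak j'+\mathfrak t')$ are $A/\mathfrak j$-algebras, so each receives exactly one $A$-algebra map from $E$. Therefore
$$\mathrm{Hom}_A(E,S(G))=\mathrm{Hom}_A(E,\Phi^GS)=\mathrm{Hom}_{\Phi^Gk}(C,\Phi^GS).$$
The last set is $\mathrm{Hom}_{\Phi k}(\Phi R,\Phi S)$, because $\Phi R$ agrees with $\Phi k$ away from $G/G$, and the only map out of $G/G$ in $\mathcal O_G$ is the identity. ∎

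### The induction

**Proposition 5.6.** *Every admissible étale $\Phi k$-algebra $B$ is isomorphic to $\Phi R$ for a rigid $k$-algebra $R$.*

*Proof.* We induct on $|G|$. Let $\mathcal P\subset\mathcal O_G$ be the full subcategory on the orbits $G/H$ with $H<G$. It is a finite category, empty if $G$ is trivial.

*Step 1: there is a rigid $k$-algebra $R'$ with a map $\Phi R'\to B$ that is an isomorphism on $\mathcal P$.*

For $O\in\mathcal P$, write $D|_O$ for the restriction of a diagram $D$ to the category of orbits over $O$. Let $B^O$ be the $\Phi k$-algebra representing
$$D\longmapsto\mathrm{Hom}_{\Phi k|_O}(B|_O,D|_O).$$
It is covariantly functorial in $O$, and $B^{G/H}=\nu_k\mathrm{Res}^G_HB$.

The diagram $\mathrm{Res}^G_HB$ is admissible and étale for $\mathrm{Res}^G_Hk$. By induction and Lemma 5.3, we get $B^O\cong\Phi R^O$ for a rigid $k$-algebra $R^O$. By (P), $\Phi$ is fully faithful on rigid algebras. So $O\mapsto R^O$ is a functor on $\mathcal P$ lifting $O\mapsto B^O$.

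Its colimit $R'$ is rigid by Lemma 5.1. The algebra $\Phi R'=\operatorname{colim}_OB^O$ represents
$$D\longmapsto\lim_{O\in\mathcal P}\mathrm{Hom}_{\Phi k|_O}(B|_O,D|_O)=\mathrm{Hom}_{\Phi k|_{\mathcal P}}(B|_{\mathcal P},D|_{\mathcal P}).$$
Thus $\Phi R'=\Phi k\otimes_{\mathrm{Lan}(\Phi k|_{\mathcal P})}\mathrm{Lan}(B|_{\mathcal P})$, where $\mathrm{Lan}$ is left Kan extension from $\mathcal P$. Because $\mathcal P$ is a full subcategory, the counit $\Phi R'\to B$ is an isomorphism on $\mathcal P$.

*Step 2: correcting the top level.*

The map $\Phi^GR'\to B_G$ is étale, since both rings are étale over $\Phi^Gk$. Let $y$ be a point of $\Phi^GR'$ that kills the ideal $\mathfrak j_G$ of $R'$. By Lemma 3.2(3), $y$ is $K$-special for some $K\lhd G$ of prime index. Its restriction $x$ to $\Phi^Gk$ is then $K$-special too. Consider the commutative square
$$\begin{array}{ccc}B[x]&\longrightarrow&B[xN]^{G/K}\\ \downarrow&&\downarrow\\ (\Phi R')[x]&\longrightarrow&(\Phi R')[xN]^{G/K}.\end{array}$$
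The top map is bijective by hypothesis, the bottom map by Proposition 3.3, and the right map by Step 1. So the left map is bijective, and $y$ extends uniquely to $B_G$.

Lemma 5.5, applied over $R'$, gives a rigid $R'$-algebra $R$ with $\Phi^GR\cong B_G$ that agrees with $R'$ on $\mathcal P$. Then $\Phi R\cong B$ as $\Phi R'$-algebras. By Lemma 5.1, $R$ is rigid over $k$. ∎

### Proof of Theorem A

We show that conditions (a), (b) and (c) are all equivalent to rigidity.

*(a) implies (b).* This is Lemma 4.1(1).

*(b) implies rigid.* By Proposition 3.3, $\Phi R$ is admissible. By Proposition 5.6, there is an isomorphism $\Phi R_0\cong\Phi R$ with $R_0$ rigid. By (P) it comes from a map $R_0\to R$. This map is an isomorphism by Lemma 2.2(3).

*Rigid implies (c).* Separability is Lemma 4.1(2). By (P), the functor $\mathrm{Hom}_k(R,-)$ is a finite limit of functors $\mathrm{Hom}_{\Phi^Kk}(\Phi^KR,\Phi^H(-))$, indexed by the maps $G/K\to G/H$. Each of these preserves filtered colimits, because $\Phi^KR$ is finitely presented over $\Phi^Kk$. So $R$ is finitely presented.

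*(c) implies (a).* This is Lemma 4.1(3).

This proves parts 2 and 3, and in particular $\Phi$ is fully faithful on $\mathrm{Et}(k)$. Propositions 3.3 and 5.6 identify its essential image. The statement about finiteness is Lemma 2.2(1). ∎

## 6. Proof of Theorem B

By Theorem A we may work with admissible étale $\Phi k$-algebras. Then $\mathrm{ev}$ becomes $B\mapsto B_e$.

**The left adjoint.** For $C\in\mathrm{Et}_G(k(e))$, let $\Lambda C$ be its left Kan extension, relative to $\Phi k$, from the full subcategory $\{G/e\}$. Explicitly,
$$(\Lambda C)_H=\big(C\otimes_{k(e),\,N_e^H}\Phi^Hk\big)\big/\big((hc-c)\otimes1:\ h\in H,\ c\in C\big).$$
This is the colimit of an $H$-action on an étale $\Phi^Hk$-algebra, so it is étale. It is finite if $C$ is. For every point $x$ of $\Phi^Hk$, the set $(\Lambda C)[x]$ consists of the $H$-fixed extensions of $xN_e^H$ to $C$. Since $Y^H=(Y^K)^{H/K}$ for any $H$-set $Y$ and $K\lhd H$, the diagram $\Lambda C$ is admissible.

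Thus $\Lambda$ is left adjoint to $\mathrm{ev}$, and it is fully faithful because $(\Lambda C)_e=C$. So $\mathrm{ev}$ is an equivalence if and only if every counit $\phi\colon\Lambda B_e\to B$ is an isomorphism. The same holds on the finite subcategories.

**The conditions are sufficient.** Suppose that some counit $\phi$ is not an isomorphism, and choose $H$ minimal such that $\phi_H$ is not. Then $H\ne e$, so $\mathfrak j_H\subset\ker\mathrm{res}^H_e$. Let
$$Z\subset\operatorname{Spec}\Phi^Hk=V(\mathfrak t_H)\subset\operatorname{Spec}k(H)$$
be the set of primes over which $\phi_H$ is not bijective on geometric fibres. It is nonempty, because $\phi_H$ is étale and not an isomorphism.

By Lemma 3.2(3), a point $x$ of $\Phi^Hk$ killing $\mathfrak j_H$ is $K$-special for some $K$. Both diagrams are admissible and $\phi_K$ is an isomorphism, so $\phi_H$ is bijective on the fibre over $x$. Hence $Z\cap V(\mathfrak j_H)=\varnothing$. It follows that $\mathfrak j_H$ contains a non-nilpotent element, so the condition in (1) fails.

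Suppose in addition that $B$ is finite. Then $\phi_H$ is a map of finite étale algebras, so $Z$ is open and closed in $V(\mathfrak t_H)$. Since $\mathfrak j_H\mathfrak t_H=0$, the complement of $Z$ in $\operatorname{Spec}k(H)$ is $(V(\mathfrak t_H)\setminus Z)\cup V(\mathfrak j_H)$, which is closed. So $Z$ is the support of a nonzero idempotent of $k(H)$. This idempotent vanishes on $V(\mathfrak j_H)$, and hence lies in $\mathfrak j_H$. So the condition in (2) fails.

**The conditions are necessary.** Suppose that $\ker\mathrm{res}^H_e$ contains an element $a$ which is non-nilpotent, in case (1), or a nonzero idempotent, in case (2). Choose $H$ minimal with this property; then $H\neq e$. The proper restrictions of $a$ are nilpotent, so after replacing $a$ by a power we have $a\in\mathfrak j_H$. Its image in $\Phi^Hk$ is not nilpotent, since $a^m\in\mathfrak t_H$ would give $a^{m+1}=0$.

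Put $C=\Phi^Hk\times(\Phi^Hk)[a^{-1}]$. This algebra is étale, it is finite in case (2), and its second factor is nonzero. Points killing $\mathfrak j_H$ extend uniquely to it. Lemma 5.5 for the group $H$ gives a rigid $\mathrm{Res}^G_Hk$-algebra $T$ with $\Phi^HT=C$, which agrees with $\mathrm{Res}^G_Hk$ at all proper subgroups of $H$.

By Lemma 5.3 and formula (2), the $k$-algebra $R=n_kT$ is étale, is finite in case (2), and satisfies $R(e)=k(e)$. The same formula writes $\Phi^HR$ as a tensor product of augmented $\Phi^Hk$-algebras, one of which is $C$. So $C$ is a retract of $\Phi^HR$. Thus $k\to R$ is not an isomorphism, although $\mathrm{ev}$ sends it to one. ∎

## 7. Proofs of the corollaries

Each $k_X$ is flat and $\Phi^H(k_X)=\mathrm{Map}(X^H,\Phi^Hk)$. So $k_X$ is finite étale by Theorem A, as was first shown in [Wi].

**Proof of Corollary C.** Assume the stated conditions. By Theorem B(2), $\mathrm{FEt}(k)\simeq\mathrm{FEt}_G(k(e))$. The functor $X\mapsto k_X(e)=\mathrm{Map}(X,k(e))$ is an anti-equivalence onto the latter category, with inverse $\pi_0\operatorname{Spec}$.

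Conversely, suppose that $X\mapsto k_X$ is an anti-equivalence. Then $k\ne0$, and so $k(e)\ne0$, because $N_e^H$ preserves both $0$ and $1$. It follows that $\mathrm{ev}$ reflects isomorphisms on $\mathrm{FEt}(k)$. Having a fully faithful left adjoint, it is an equivalence. So $X\mapsto\mathrm{Map}(X,k(e))$ is an anti-equivalence onto $\mathrm{FEt}_G(k(e))$.

Idempotents of $k(e)$ correspond to equivariant $k(e)$-algebra maps $k(e)^2\to\mathrm{Map}(G,k(e))$. These correspond to the two $G$-maps $G\to\{0,1\}$, so $\operatorname{Spec}k(e)$ is connected. Any finite étale $k(e)$-algebra $C$ is a factor of the equivariant algebra $\prod_{g\in G}{}^gC$, so it is split. Finally, if $\varepsilon\in k(H)$ is idempotent, then $\varepsilon$ or $1-\varepsilon$ restricts to zero in $k(e)$. That element is zero by Theorem B(2).

For the examples, $\operatorname{Spec}\mathbb Z$ has only split finite étale covers by Minkowski's theorem. An idempotent virtual character of $H$ takes values in $\{0,1\}$ and has integral average, so it is $0$ or $1$. ∎

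**Proof of Corollary D.** (1) Restrictions in $k=\mathrm{FP}(A)$ are injective, so both parts of Theorem B apply. The map $M(H)\to M(e)^H$ is bijective for $M=k_X$, and hence for every flat $k$-module by Lemma 2.2(2). So $R\cong\mathrm{FP}(R(e))$ for every étale $R$, and $\mathrm{FP}$ is the inverse of $\mathrm{ev}$.

(2) By [Na, Theorem 4.32], a field-like $k$ has injective restrictions, and $k(e)$ has no nonzero proper $G$-invariant ideal. Theorem B gives $\mathrm{Et}(k)\simeq\mathrm{Et}_G(k(e))$.

The invariant ideal $\bigcap_gg\mathfrak m$ is zero, so $k(e)=\prod_{gH\in G/H}k(e)/g\mathfrak m$. Every étale algebra over this ring is finite, and $\Lambda$ preserves finiteness. So every étale $k$-algebra is finite.

The functor $C\mapsto C/\mathfrak mC$ is an equivalence $\mathrm{Et}_G(k(e))\simeq\mathrm{Et}_H(F)$. The group $\Pi$ is an extension of $H$ by the open subgroup $\Gamma=\mathrm{Gal}(F^s/F)$. For $C\in\mathrm{Et}_H(F)$, it acts on $\mathrm{Hom}_F(C,F^s)$ by $y\mapsto\sigma yh^{-1}$. By ordinary Galois theory this gives an anti-equivalence with finite continuous $\Pi$-sets. The inverse is $Y\mapsto\mathrm{Map}_\Gamma(Y,F^s)$, with its residual action of $\Pi/\Gamma=H$. ∎

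**Proof of Corollary E.** The diagram $\Phi\mathcal A$ is constant with value $\mathbb Z$. By Lemma 3.2(1) and (2), a point of $\Phi^H\mathcal A$ is $K$-special exactly when its characteristic is $[H:K]$. Finite étale $\mathbb Z$-algebras are anti-equivalent to finite sets. So Theorem A identifies $\mathrm{FEt}(\mathcal A)^{\mathrm{op}}$ with the category of presheaves $Y$ of finite sets on $\mathcal O_G$ such that
$$Y(G/H)\xrightarrow{\ \sim\ }Y(G/K)^{H/K}\qquad\text{for all }K\lhd H\text{ of prime index}.\tag{3}$$

Let $H^\infty$ be the last term of the derived series of $H$. For $K\lhd H$ as in (3) we have $K^\infty=H^\infty$, and such a $K$ exists unless $H$ is perfect. By induction on $|H|$, condition (3) is therefore equivalent to
$$Y(G/H)\xrightarrow{\ \sim\ }Y(G/H^\infty)^{H/H^\infty}\qquad\text{for all }H.\tag{4}$$

Every perfect subgroup of $H$ lies in $H^\infty$. So on orbits with perfect isotropy, the presheaf represented by $G/H$ is the quotient by $H/H^\infty$ of the one represented by $G/H^\infty$. Hence (4) says exactly that $Y$ is right Kan extended from these orbits. Right Kan extension from a full subcategory is fully faithful, which proves the first assertion.

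The algebra $\mathcal A_X$ corresponds to the presheaf $G/P\mapsto X^P$. If $G$ is solvable, its only perfect subgroup is $e$, and every presheaf has this form. Otherwise, the presheaf that is a point on $G/e$ and empty on the other orbits with perfect isotropy does not. ∎

For example, the perfect subgroups of $G=A_5$ are $e$ and $A_5$. A finite étale algebra over its Burnside functor is thus the same as a finite $A_5$-set $X$, a finite set $Y$, and a map $Y\to X^{A_5}$. It has the form $\mathcal A_X$ exactly when this map is bijective.
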